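\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\kk}{{\mathbb K}}
\newcommand{\sh}{\mathcal}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title{Wronskians and linear systems with fat points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zahariuc's theorem that, in characteristic $0$, general fat points of any multiplicities impose the expected number of conditions on the primitive linear system of a general K3 surface, and on certain linear systems on ruled, rational and abelian surfaces. All cases reduce to the Atiyah ruled surface, where the interpolation matrix turns out to be the Wronskian matrix of some explicit, linearly independent functions. This replaces the use of tangential covers and of a theorem of Segal and Wilson.
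\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let ${\sh L}$ be a line bundle on a smooth projective surface $S$ over an algebraically closed field $\kk$. Write $|{\sh L}(m_1,\dots,m_n)|$ for the system of members of $|{\sh L}|$ with multiplicities at least $m_1,\dots,m_n$ at $n$ general points. Counting conditions gives
\begin{equation}\label{expdim}
\dim |{\sh L}(m_1,\dots,m_n)| \geq \max\{-1,\ \dim|{\sh L}|-N\}, \qquad N=\sum_{j=1}^n\binom{m_j+1}{2},
\end{equation}
where $\dim\emptyset=-1$. The system is \emph{nonspecial} if equality holds. We say that $(S,{\sh L})$ \emph{satisfies interpolation} if equality holds for all $n$ and all $m_1,\dots,m_n$.

The central example is the \emph{Atiyah ruled surface} over a smooth genus one curve $E$, that is, the projectivization of the nonsplit extension of ${\sh O}_E$ by itself. We denote its distinguished section by $E_\infty$. On any ruled surface over $E$, the fiber over $q\in E$ is denoted by $F_q$.

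\begin{thm}[Zahariuc]\label{main}
If $\mathrm{char}(\kk)=0$, the following pairs satisfy interpolation.

(a) The Atiyah ruled surface over any $E$, with ${\sh L}={\sh O}(F_q+\ell E_\infty)$, $\ell\geq0$.

(b) A general primitively polarized K3 surface of degree $2g-2$, $g\geq2$.

(c) The blowup of $\pp^2$ at nine general points, with the class of the curves of degree $3d$ which have multiplicity $d$ at eight of the points and $d-1$ at the ninth, $d\geq1$. In particular, the systems of plane curves of degree $3d$ with general points of multiplicities $d,\dots,d,d-1,m_{10},\dots,m_n$ are nonspecial.

(d) A general $(1,d)$-polarized abelian surface, $d\geq 1$.

(e) The surface $\pp({\sh O}_E\oplus{\sh P})$ for general ${\sh P}\in\Pic^0(E)$, with ${\sh L}={\sh O}(F_q+\ell\Sigma)$, where $\ell\geq0$ and $\Sigma$ is the section given by one of the summands.
\end{thm}

In \cite[Theorems 0.2 and 3.3]{Za19}, parts (a), (b) and (c) were reduced to the case of one fat point on the Atiyah surface. That case was left as a conjecture, and was verified for general $E$ and multiplicity at most $3$ by reduction modulo $3$. De Volder and Laface \cite{DL05} had earlier found a different reduction to one point, for certain homogeneous systems on K3 surfaces. Zahariuc proved the conjecture in characteristic $0$, and added (d) and (e), in \cite{Za23}. There, a curve of excessive multiplicity is used to place an elliptic curve inside the theta divisor of a generalized Jacobian. The theory of tangential covers \cite{TV90} shows that this elliptic curve runs in the KP direction. Through the Krichever dictionary, this contradicts a theorem of Segal and Wilson \cite[Proposition 8.6]{SW85}.

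Our observation is that (a) follows from a direct computation, for all $n$ at once. Consider
$$ \Phi(z,w,u)=\theta(z+u)e^{wu}. $$
Its derivatives in $u$ form a basis for the sections on the Atiyah surface, on which $z$ and $w$ are coordinates. Fat points impose conditions on derivatives in $z$ and $w$. Exchanging the order of differentiation therefore turns the interpolation matrix into a Wronskian matrix in $u$. To see that it is invertible, we need only the Fourier series of $\theta$.

The basis is known: it is the parametrization of Calogero--Moser spectral curves due to D'Hoker and Phong \cite[(3.12)]{DP98}. Wronskians are familiar as tau functions in KP theory, and ours may be viewed as an explicit substitute for the tau function behind \cite{Za23}. Derivatives of theta functions on an elliptic ruled surface also appear in OpenAI's proof of Nagata's conjecture, as presented in \cite{Te26}, where they are studied by letting the elliptic curve acquire a node.

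To pass from (a) to the other parts, we use the specializations to elliptic surfaces of \cite{Za19,Za23}, which draw on \cite{BL00,Ch02}. The idea of this step is Zahariuc's, and we only shorten it. We send all the points to a single fiber and take the leading form of a single section, in place of blowing up $n$ fibers and taking the limit of a linear system. No result of \cite{Za19} or \cite{Za23} is assumed. In \S\ref{anychar} we also recover the two main statements of \cite{Za19} which involve positive characteristic, Proposition 3.1 and Theorem--Example 0.1. We do not address the positive characteristic part of \cite[Conjecture 2.5]{Za19}.

By the Lefschetz principle, it suffices to prove Theorem \ref{main} for $\kk=\cc$.

\section{Derivatives of the theta function and their Wronskians}

Fix $\tau$ in the upper half plane. The function $\theta(u)=\sum_{k\in\zz}e^{\pi ik^2\tau+2\pi iku}$ has one simple zero modulo $\zz+\tau\zz$ and satisfies
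\begin{equation}\label{theta}
\theta(u+1)=\theta(u),\qquad \theta(u+\tau)=e^{-\pi i\tau-2\pi iu}\theta(u).
\end{equation}

\begin{lem}\label{indep}
The entire functions
$$ f_{abj}(u)=\theta^{(a)}(u)\,u^b e^{ju},\qquad a,b,j\in\zz_{\geq0}, $$
are linearly independent over $\cc$. Hence the Wronskian of any finite set of them is not identically zero.
\end{lem}

\begin{proof}
A nontrivial relation can be written as $\sum_{j,b}g_{jb}(u)u^be^{ju}=0$, where $g_{jb}=Q_{jb}(\partial_u)\theta$ and the polynomials $Q_{jb}$ are not all zero. Let $(j,b)$ be lexicographically largest with $Q_{jb}\neq0$. The Fourier coefficients $Q_{jb}(2\pi ik)e^{\pi ik^2\tau}$ of $g_{jb}$ do not all vanish, so $g_{jb}(u_0)\neq0$ for some $u_0$. Divide the relation by $u^be^{ju}$, put $u=u_0+k$, and let the integer $k$ tend to $+\infty$. All the $g$'s have period $1$, so we obtain $g_{jb}(u_0)=0$, a contradiction.

The second assertion is Wronski's criterion. Indeed, a finite dimensional space of entire functions has a basis $u^{e_k}+(\text{higher terms})$ with distinct exponents $e_k$, and the lowest coefficient of its Wronskian is the Vandermonde determinant of the $e_k$.
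\end{proof}

\section{Interpolation on the Atiyah ruled surface}

\subsection{The surface and its sections}\label{model}

For the moment $\kk$ is arbitrary. Let
$$ 0\longrightarrow{\sh O}_E\longrightarrow{\sh V}\stackrel{\epsilon}{\longrightarrow}{\sh O}_E\longrightarrow0 $$
be a nonsplit extension, $\rho:S\to E$ the bundle of lines in ${\sh V}$, and $E_\infty=\pp(\ker\epsilon)$. Then
$$ A=S\setminus E_\infty=\{v\in{\sh V}:\epsilon(v)=1\} $$
is a bundle of affine lines over $E$, whose sections are the splittings of the extension. It has local fiber coordinates $w_\alpha$ whose differences $w_\alpha-w_\beta$ form a cocycle with nonzero class in $\HH^1(E,{\sh O}_E)\cong\kk$. Since the $w_\alpha$ may be rescaled by a common constant, all nonzero classes give isomorphic affine bundles.

Let ${\sh M}={\sh O}_E(q)$ and $V_\ell=\HH^0(S,{\sh O}_S(F_q+\ell E_\infty))$. Thus $V_\ell$ consists of the sections of $\rho^*{\sh M}$ over $A$ which are polynomials of degree at most $\ell$ on the fibers, and $V_0\subset V_1\subset\cdots$. The degree filtration on $\rho_*{\sh O}_S(F_q+\ell E_\infty)$ has $\ell+1$ graded pieces, all isomorphic to ${\sh M}$. As $h^0({\sh M})=1$ and $h^1({\sh M})=0$, we get
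\begin{equation}\label{dim}
\dim V_\ell=\ell+1.
\end{equation}

Now let $\kk=\cc$. Write $E=\cc/(\zz+\tau\zz)$, choosing the origin so that $q$ is the zero of $\theta$. Then
\begin{equation}\label{quotient}
A\cong\cc^2/\langle(1,0),(\tau,2\pi i)\rangle,\qquad \rho(z,w)=z.
\end{equation}
To see this, it suffices to check that the right hand side has no section. A section would be an entire function $h$ with $h(z+1)=h(z)$ and $h(z+\tau)=h(z)+2\pi i$. Then $h'$ is constant by Liouville's theorem, the first equation makes $h$ constant, and the second fails.

Consequently, $V_\ell$ is the space of entire functions $\sigma(z,w)$ which are polynomial of degree at most $\ell$ in $w$ and satisfy
\begin{equation}\label{auto}
\sigma(z+1,w)=\sigma(z,w),\qquad \sigma(z+\tau,w+2\pi i)=e^{-\pi i\tau-2\pi iz}\sigma(z,w).
\end{equation}

\subsection{The interpolation matrix as a Wronskian}

\begin{prop}\label{key}
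Let $\kk=\cc$, let $m_1,\dots,m_n\geq1$, and let $N$ be as in \eqref{expdim}. There are distinct points $x_1,\dots,x_n\in A$ such that no nonzero element of $V_{N-1}$ has multiplicity at least $m_j$ at $x_j$ for all $j$.
\end{prop}

\begin{proof}
By \eqref{theta}, the function $\Phi(z,w,u)=\theta(z+u)e^{wu}$ satisfies \eqref{auto} for every $u$. Hence so does
$$ \sigma_P(z,w)=P(\partial_u)\Phi(z,w,u)\big|_{u=0} $$
for every polynomial $P$. If $P\neq0$, the leading term of $\sigma_P$ in $w$ is a nonzero constant times $\theta(z)w^{\deg P}$. By \eqref{dim}, it follows that $V_{N-1}=\{\sigma_P:\deg P<N\}$.

Consider the $N$ functions $f_{abj}$ with $1\leq j\leq n$ and $a+b<m_j$. By Lemma \ref{indep}, their Wronskian is nonzero at some $z_0\in\cc$. We take $x_j=(z_0,j)$.

Suppose that $\deg P<N$ and that $\sigma_P$ has multiplicity at least $m_j$ at each $x_j$. Since $e^{wz_0}\Phi(z+z_0,w,u)=\Phi(z,w,u+z_0)$, we have
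$$ e^{wz_0}\sigma_P(z+z_0,w)=P(\partial_u)\Phi(z,w,u)\big|_{u=z_0}. $$
Apply $\partial_z^a\partial_w^b$ at $(z,w)=(0,j)$, where $a+b<m_j$. The left hand side gives $0$. On the right, $\partial_z^a\partial_w^b\Phi(0,j,u)=f_{abj}(u)$. Therefore
$$ \big(P(\partial_u)f_{abj}\big)(z_0)=0\qquad\text{for } 1\leq j\leq n,\ a+b<m_j. $$
These equations say that the coefficient vector of $P$ is in the kernel of the Wronskian matrix at $z_0$. Hence $P=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
The union of the fat points of multiplicities $m_j$ at the $x_j$ has length $N$. By Proposition \ref{key} and \eqref{dim}, restriction to it is bijective on $V_{N-1}$. It is therefore injective on $V_\ell$ for $\ell<N$ and surjective for $\ell\geq N$. Having maximal rank is an open condition on the points.
\end{proof}

\begin{rmk}
For $n=1$, the same computation shows that some nonzero element of $V_{N-1}$ has multiplicity at least $m$ at $(z_0,w_0)$ if and only if the Wronskian of the functions $u^b\theta^{(a)}(u)$, $a+b<m$, vanishes at $z_0$. (A common factor $e^{w_0u}$ only multiplies the Wronskian by a unit.) This identifies the exceptional fibers asked about in \cite[Remark 2.9]{Za19}. For $m=2$ the Wronskian is $\pm\theta^3(\log\theta)'''=\mp\theta^3\wp'(u-q)$, and we recover the three fibers found there.
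\end{rmk}

\section{Proof of the remaining results}

\subsection{Specialization of the points to an elliptic curve}\label{special}

Let $\pi:X\to B$ be a smooth proper family of connected surfaces over a smooth curve, either algebraic over $\kk$ or holomorphic. Let $t$ be a local parameter at a point $0\in B$, around which we shrink $B$ freely. Let ${\sh L}$ be a line bundle on $X$, with restrictions ${\sh L}_t$ to the fibers $X_t$, such that
\begin{equation}\label{vanishing}
\HH^1(X_0,{\sh L}_0)=\HH^2(X_0,{\sh L}_0)=0,\qquad r:=\dim|{\sh L}_0|\geq0.
\end{equation}
By cohomology and base change, $\pi_*{\sh L}$ is free of rank $r+1$, with fibers $\HH^0(X_t,{\sh L}_t)$. For a section $\xi$ of $\pi$, let ${\sh I}_\xi$ be the ideal of its image.

\begin{lem}\label{limit}
Let $\xi_1,\dots,\xi_n$ be sections of $\pi$, and $m_1,\dots,m_n\geq1$. After shrinking $B$, either $|{\sh L}_t(m_1,\dots,m_n)|$ is empty for all $t\neq0$, or some $s\in\HH^0(X,{\sh L})$ with $s|_{X_0}\neq0$ lies in ${\sh I}_{\xi_j}^{m_j}{\sh L}$ for all $j$.
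\end{lem}

\begin{proof}
The map $\pi_*{\sh L}\to\bigoplus_j\pi_*({\sh L}/{\sh I}_{\xi_j}^{m_j}{\sh L})$ is given by a matrix over the discrete valuation ring ${\sh O}_{B,0}$. If some minor of size $r+1$ is nonzero, the map is injective on the fibers over $t\neq0$. The system is then empty for the points $\xi_j(t)$, hence for general points. Otherwise, take a nonzero vector in the kernel and divide it by the largest possible power of $t$.
\end{proof}

We say that a smooth genus one curve $E\subset X_0$ is \emph{of Atiyah type} if ${\sh L}_0\cdot E=1$, the bundle ${\sh N}_{E/X_0}$ is trivial, and the sequence
\begin{equation}\label{normal}
0\longrightarrow{\sh N}_{E/X_0}\longrightarrow{\sh N}_{E/X}\stackrel{dt}{\longrightarrow}{\sh O}_E\longrightarrow0
\end{equation}
does not split. In this case \S\ref{model} applies with ${\sh V}={\sh N}_{E/X}$ and ${\sh M}={\sh L}|_E$. It gives an affine bundle $A_E=\{dt=1\}\subset{\sh N}_{E/X}$ and spaces of sections $V_\ell$.

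A section $\xi$ of $\pi$ with $\xi(0)\in E$ has a normal velocity $\xi'(0)\in A_E$. As $\pi$ is smooth, every point of $A_E$ is the velocity of a local section. In the algebraic case this may require an \'etale base change, which does not affect \eqref{normal}.

\begin{lem}\label{leading}
Let $E$ be of Atiyah type, and let $s\in\HH^0(X,{\sh L})$ be such that $s|_{X_0}$ is nonzero and vanishes to order exactly $\ell$ along $E$. Then there is a nonzero $\sigma\in V_\ell$ with the following property: whenever $\xi(0)\in E$ and $s\in{\sh I}_\xi^m{\sh L}$, the multiplicity of $\sigma$ at $\xi'(0)$ is at least $m$.
\end{lem}

\begin{proof}
Let ${\sh I}$ be the ideal of $E$ in $X$, and let $e$ be the largest integer with $s\in{\sh I}^e{\sh L}$. Restricting to $X_0$ shows that $e\leq\ell$. The image of $s$ in ${\sh I}^e{\sh L}/{\sh I}^{e+1}{\sh L}={\sh M}\otimes\mathrm{Sym}^e{\sh N}_{E/X}^\vee$ is a nonzero homogeneous form of degree $e$ on ${\sh N}_{E/X}$. Its restriction $\sigma$ to $\{dt=1\}$ is thus a nonzero element of $V_e\subset V_\ell$.

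Given $\xi$, choose local coordinates $(z,y,t)$ centered at $\xi(0)$ with ${\sh I}=(y,t)$. After subtracting suitable multiples of $t$ from $z$ and $y$, we also have ${\sh I}_\xi=(z,y)$. Then $z$ and $w=dy$ are coordinates on $A_E$ centered at $\xi'(0)$. In a local trivialization of ${\sh L}$, the power series of $s$ contains only monomials $z^ay^bt^c$ with $a+b\geq m$. The series of $\sigma$ is obtained by keeping those with $b+c=e$ and setting $y=w$, $t=1$. So it contains only monomials $z^aw^b$ with $a+b\geq m$.
\end{proof}

We next note that interpolation is a matter of emptiness. Let $(S,{\sh L})$ be any pair with $\dim|{\sh L}|=r$. A special system $|{\sh L}(m_1,\dots,m_n)|$ has dimension $\delta\geq0$ with $N+\delta>r$, and it stays nonempty when $\delta$ simple points are added. Hence \emph{$(S,{\sh L})$ satisfies interpolation if and only if all the systems with $N>r$ are empty.} By discarding points and lowering multiplicities, it suffices to test the finitely many such systems with $n\leq r+1$ and all $m_j\leq r+1$. In particular, interpolation is a Zariski open condition in algebraic families of pairs with $\HH^1=\HH^2=0$.

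\begin{prop}\label{degen}
Let $\kk=\cc$ and assume \eqref{vanishing}. Suppose that $X_0$ contains a curve $E$ of Atiyah type such that $|{\sh L}_0(-(r+1)E)|=\emptyset$. Then $(X_t,{\sh L}_t)$ satisfies interpolation for all $t\neq0$ near $0$.
\end{prop}

\begin{proof}
It suffices to prove emptiness for a fixed $(m_1,\dots,m_n)$ with $N>r$. Take $x_1,\dots,x_n\in A_E$ as in Proposition \ref{key}, and sections $\xi_j$ with $\xi_j'(0)=x_j$. Suppose that there is a section $s$ as in Lemma \ref{limit}. By hypothesis, $s|_{X_0}$ vanishes to order at most $r$ along $E$. Lemma \ref{leading} gives a nonzero $\sigma\in V_r\subset V_{N-1}$ with multiplicity at least $m_j$ at every $x_j$, contrary to the choice of these points. So the first alternative of Lemma \ref{limit} holds.
\end{proof}

\subsection{Proof of Theorem \ref{main}, parts (b)--(e)}

In each case the pairs form an irreducible family; see \cite[Chapter 6]{Hu16} for (b) and \cite[Chapter 8]{BL04} for (d). By openness, it suffices to find one member with $\HH^1=\HH^2=0$ which satisfies interpolation. We obtain it from Proposition \ref{degen}, with $B$ a disc.

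The central fiber will always have an elliptic fibration $f:X_0\to C$ with a section $G$, and we will have ${\sh L}_0={\sh O}(G)\otimes f^*{\sh J}$. A member of $|{\sh L}_0|$ meets a general fiber in one point, which is linearly equivalent, hence equal, to the point on $G$. So $G$ is a fixed component, and
$$ \HH^0(X_0,{\sh L}_0)=\HH^0(C,{\sh J}). $$
By Wronski's criterion, no nonzero element of this $(r+1)$-dimensional space vanishes to order $r+1$ at a general point of $C$. Thus a general fiber $E$ satisfies $|{\sh L}_0(-(r+1)E)|=\emptyset$. It also has ${\sh L}_0\cdot E=1$ and trivial normal bundle in $X_0$. Moreover $\HH^2({\sh L}_0)=0$ by Serre duality, because $E$ is nef and $(K_{X_0}-{\sh L}_0)\cdot E=-1$.

Two things remain to be checked in each case: that $\chi({\sh L}_0)=h^0({\sh J})$, which gives \eqref{vanishing}, and that \eqref{normal} does not split. A splitting is a normal vector field along $E$ with $dt=1$. It would extend $E$ to a divisor on the thickening $\{t^2=0\}$ of $X_0$, flat over $\cc[t]/(t^2)$.

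\medskip
(b) Let $Y=X_0$ be an elliptic K3 surface over $\pp^1$ with a section $G$, and let ${\sh J}={\sh O}(g)$. Then ${\sh L}_0^2=2g-2$, so $\chi({\sh L}_0)=g+1=h^0({\sh J})$. The class ${\sh L}_0$ is primitive since ${\sh L}_0\cdot E=1$.

We use the following standard facts \cite[Chapter 6]{Hu16}, \cite[Theorem 3.3.11]{Se06}. The universal deformation of $Y$ has a smooth base with tangent space $\HH^1(Y,{\sh T}_Y)=\HH^1(Y,\Omega_Y)^\vee$. A nontrivial line bundle ${\sh F}$ extends to the first order deformation $\kappa$ if and only if $\langle\kappa,c_1({\sh F})\rangle=0$. The locus where $c_1({\sh F})$ stays of type $(1,1)$ is a smooth hypersurface with tangent space $c_1({\sh F})^\perp$, and ${\sh F}$ extends over it.

Choose $\kappa\in c_1({\sh L}_0)^\perp$ outside the countably many hyperplanes $c_1({\sh F})^\perp$ with ${\sh F}\in\Pic(Y)\setminus\zz{\sh L}_0$. Let $B$ be a disc tangent to $\kappa$ in the hypersurface of ${\sh L}_0$. Since $E^2=0$, the nontrivial bundle ${\sh O}_Y(E)$ is not a multiple of ${\sh L}_0$. So it does not extend to first order, and \eqref{normal} does not split (compare \cite[Proposition 2.1]{Ch02}). Hence $(X_t,{\sh L}_t)$ satisfies interpolation for small $t\neq0$.

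By the choice of $\kappa$, no integral class outside $\zz c_1({\sh L}_0)$ is of type $(1,1)$ on all of $B$. Thus $\Pic(X_t)=\zz{\sh L}_t$ for all but countably many $t$. For such $t$, the bundle ${\sh L}_t$ is effective with positive square, hence ample, and $(X_t,{\sh L}_t)$ is a primitively polarized K3 surface.

\medskip
(c) Let $X_0$ be the blowup of $\pp^2$ at the base points $p_1,\dots,p_9$ of a general pencil of cubics. Denote the exceptional curves by $G_1,\dots,G_9$ and the class of a line by $H$. The fibers have class $3H-\sum G_j$. With $G=G_9$ and ${\sh J}={\sh O}(d)$, the bundle ${\sh L}_0$ is the class in the statement, and
$$ \chi({\sh L}_0)=\binom{3d+2}{2}-8\binom{d+1}{2}-\binom{d}{2}=d+1=h^0({\sh J}). $$
This also shows that the expected dimensions on the blowup and on the plane agree.

Define $X$ by keeping $p_1,\dots,p_8$ fixed and moving the ninth point along $p_9+tv$ in an affine chart, with $v\neq0$. Let $c$ be the cubic equation of $E$. Since $\HH^1({\sh O}_{X_0})=0$, a first order extension of $E$ still has class $3H-\sum G_j$. It is therefore given by a cubic $c+tc_1$ which vanishes modulo $t^2$ at $p_1,\dots,p_8$ and $p_9+tv$. Then $c_1$ vanishes at $p_1,\dots,p_8$, hence at $p_9$ by the Cayley--Bacharach theorem. It follows that $dc_{p_9}(v)=0$, which holds for only one member of the pencil.

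\medskip
(d) Let $X_t$ be the quotient of $\cc^2$, with coordinates $(z,y)$, by the lattice spanned by $(1,0)$, $(\tau,t)$, $(0,d)$ and $(t,\tau)$. This is a disc in the Siegel family, which carries a line bundle ${\sh L}$ of type $(1,d)$ \cite[Chapter 8]{BL04}. We have $X_0=E\times C$ and ${\sh L}_0={\sh O}_E(q)\boxtimes{\sh J}$, with $C$ elliptic and $\deg{\sh J}=d$. So $\chi({\sh L}_0)=d=h^0({\sh J})$. Along a fiber $\{y=y_0,\ t=0\}$, the identifications defining $X$ are
\begin{equation}\label{glue}
(z,y,t)\sim(z+1,y,t)\sim(z+\tau,y+t,t).
\end{equation}
Hence the affine bundle $\{dt=1\}$ in its normal bundle is $\cc^2/\langle(1,0),(\tau,1)\rangle$. Up to rescaling, this is \eqref{quotient}, which has no section.

\medskip
(e) Let $X_t$ be the quotient of $\cc\times\pp^1$ by $(z,\eta)\sim(z+1,\eta)\sim(z+\tau,e^t\eta)$. Let ${\sh L}={\sh O}(F_q+\ell\Sigma)$, where $\Sigma$ is $\{\eta=0\}$ or $\{\eta=\infty\}$. Then $X_0=E\times\pp^1$, ${\sh J}={\sh O}(\ell)$ and $\chi({\sh L}_0)=\ell+1$. Along a general fiber, the coordinate $y=\log\eta$ gives \eqref{glue} again. \qed

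\subsection{Arbitrary characteristic}\label{anychar}

Lemmas \ref{limit} and \ref{leading} hold over any $\kk$, so they also give the general inequality of \cite[Proposition 3.1]{Za19}. For $x\in A$, consider the least $\ell$ such that a nonzero element of $V_\ell$ has multiplicity at least $m$ at $x$. Let $\lambda(m,E)$ be the maximum of this number over $x$. By translation, it does not depend on $q$. We have $\lambda(1,E)=1$ and $\lambda(m,E)\leq\binom{m+1}{2}$, with equality in characteristic $0$ by Theorem \ref{main}(a).

The inequality $\lambda(m,E)>\ell$ says that a restriction map on $V_\ell$ is injective for some $x$, so it is an open condition on $E$. Hence $\lambda(m,E)$ has a generic value $\lambda(m)$ on the fibers of an elliptic fibration. If the fibration is not isotrivial, this value is the maximum over all $E$.

\begin{prop}
Let $(X,{\sh L})$ be an algebraic family as in \S\ref{special}, satisfying \eqref{vanishing}. Suppose that $X_0$ has an elliptic fibration with a section $G$, that every member of $|{\sh L}_0|$ consists of $G$ and $r$ fibers, and that \eqref{normal} does not split for a general fiber. Then, for general $t$,
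$$ \dim|{\sh L}_t(m_1,\dots,m_n)|\leq\max\Big\{-1,\ r-\sum_{j=1}^n\lambda(m_j)\Big\}. $$
\end{prop}

\begin{proof}
As $\lambda(1)=1$, adding simple points reduces the claim to emptiness when $\sum\lambda(m_j)>r$. Choose distinct general fibers $E_j$, points $x_j\in A_{E_j}$ attaining the maximum $\lambda(m_j)$, and sections $\xi_j$ with $\xi_j'(0)=x_j$. If there were a section $s$ as in Lemma \ref{limit}, then $s|_{X_0}$ would vanish to order at least $\lambda(m_j)$ along each $E_j$, by Lemma \ref{leading}. But its divisor contains only $r$ fibers.
\end{proof}

Finally, we recover \cite[Theorem--Example 0.1]{Za19}. Let $p$ be a prime, and suppose that all $m_j\geq p$ and
$$ 2p\sum m_j-n(p^2-p)\leq2\ell<\sum m_j(m_j+1). $$
This range contains the one considered there. On the Atiyah surface, with ${\sh L}={\sh O}(F_q+\ell E_\infty)$, the system $|{\sh L}(m_1,\dots,m_n)|$ is empty in characteristic $0$ by Theorem \ref{main}(a). We claim that it is nonempty in characteristic $p$.

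Let $c_{\alpha\beta}=w_\alpha-w_\beta$ be the cocycle of \S\ref{model}. Its class spans $\HH^1({\sh O}_E)$, so $c_{\alpha\beta}^p=hc_{\alpha\beta}+g_\alpha-g_\beta$ for some $h\in\kk$ and local functions $g_\alpha$ on $E$. The functions $w_\alpha^p-hw_\alpha-g_\alpha$ glue to a regular function $\varphi$ on $A$, of degree $p$ on the fibers. Given $x_1,\dots,x_n\in A$, there is by \eqref{dim} a nonzero $\sigma\in V_{np(p+1)/2}$ with multiplicity at least $p$ at each of them. The product $\sigma\prod_j(\varphi-\varphi(x_j))^{m_j-p}$ lies in $V_\ell$ and has multiplicity at least $m_j$ at each $x_j$, which proves the claim. It is the equation of the divisor constructed in \cite[\S3.3]{Za19}.

\end{document}
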